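\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newcommand{\re}{\mathbb{R}}
\newcommand{\na}{\mathbb{N}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\id}{\mathbb{I}}
\newcommand{\veps}{\varepsilon}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\head}[1]{\vskip6pt{\footnotesize #1}\quad}
\newcommand{\step}[1]{\vskip6pt\noindent Step {\bf #1.}\quad}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Existence of perfect equilibrium in discontinuous games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Flesch, Kops, Vermeulen and Zseleva (2025) introduced a notion of perfect equilibrium that accounts for every type of mistake, and proved its existence for continuous payoffs. We extend their theorem to discontinuous games. The set of perfect equilibria is non-empty and compact whenever the game is locally payoff secure and reciprocally upper semicontinuous, and each payoff is upper semicontinuous in the player's own strategy. With two players, the last condition can be dropped. Alternatively, it can be kept and the first two weakened to better-reply security. Both of these improvements fail with three players. We also answer two questions of Flesch et al., by separating their notion from weak perfection and from perfection in the sense of Marinacci.
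\end{abstract}

\section{Introduction}

\citet{Selten} asks that equilibrium play remain optimal when the other players occasionally err. With infinitely many actions, a single perturbation need not contain all possible errors. \citet{FKVZ}, henceforth FKVZ, therefore call an equilibrium perfect if, for every prescribed collection of errors, some nearby profile makes all of these errors and has a nearby best response.

FKVZ motivate this definition by games with discontinuous payoffs, where an error on a single action can change the best response. Their main existence result (their Theorem 9), however, assumes that payoffs are continuous. The present paper proves existence without that assumption.

\head{EARLIER CONTRIBUTIONS.}
The standard condition for existence of Nash equilibrium in discontinuous games is better-reply security \citep{Reny}. It follows from payoff security together with reciprocal upper semicontinuity. These ideas go back to \citet{DM} and \citet{Simon}.

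The closest results on perfection in discontinuous games are those of \citet{CNa,CNb}, who combines an upper semicontinuous sum of payoffs with a strengthening of payoff security. See also \citet{Scalzo}, and \citet{CNM} for potential games. These papers study perfection in the sense of \citet{SS}. There, one well-chosen family of trembles with full support suffices, and the trembles may avoid the discontinuities. The definition of FKVZ removes this freedom. Example \ref{ex:contest} shows that the difference matters for existence.

\head{HALLMARKS AND RESULTS.}
A game is \emph{locally} payoff secure if a player can protect almost all of his payoff against small moves of the others by a small move of his own. Undercutting a price is the typical case.
\vskip6pt

{\bf [1] Any number of players}. \quad
Perfect equilibria exist when the game is locally payoff secure and reciprocally upper semicontinuous, and payoffs are upper semicontinuous in the player's own strategy (Thm \ref{thm:n}). This contains the existence theorem of FKVZ. As in that theorem, strategy spaces need not be metrizable, and strategies may be finitely additive.
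\vskip6pt

{\bf [2] Two players}. \quad
Here local payoff security and reciprocal upper semicontinuity suffice. So do better-reply security and upper semicontinuity in the own strategy (Thm \ref{thm:two}). The first statement covers games in which best responses often fail to exist, such as price competition with capacity constraints.
\vskip6pt

{\bf [3] Limits to existence}. \quad
One might hope that Reny's theorem holds for perfect equilibrium without change. It does not (Example \ref{ex:two}). Moreover, both statements in [2] are false for three players (Examples \ref{ex:contest} and \ref{ex:hilbert}).
\vskip6pt

{\bf [4] Relation to earlier notions}. \quad
FKVZ ask whether their notion equals weak perfection in compact-continuous games, and whether it equals the notion of \citet{Marinacci} for countable action sets. Both answers are negative (Thm \ref{thm:relations}).

\head{SETUP OF THE PAPER.}
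Section \ref{sec:prelim} collects the definitions. Section \ref{sec:existence} states the existence theorems and outlines their proofs. Section \ref{sec:examples} gives applications and counterexamples. Section \ref{sec:relations} treats the two questions of FKVZ, and Section \ref{sec:conclusion} summarizes. The existence theorems are proved in full in the appendices.

\head{RELATED LITERATURE.}
\citet{BFV} compare several notions of perfection for continuous games. \citet{KPS} prove that every bounded game has a finitely additive equilibrium, defined as a charge on the set of action profiles that is immune to pure deviations. \citet{Whitmeyer} studies the use of dominated actions in such equilibria. In the present paper the strategy spaces and the payoffs on them are given, and we look for exact best responses within these spaces.

\section{Preliminaries}\label{sec:prelim}

This section describes the games, the solution concept, and the conditions that replace continuity.

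\head{GAMES}
There is a finite set $N=\{1,\ldots,n\}$ of players. Player $i$ has an action set $A_i$ with a field $\F_i$ that contains the singletons. His strategy set $\Sigma_i$ is a non-empty set of charges (finitely additive probability measures) on $\F_i$. His payoff function is $U_i\colon\Sigma\to\re$, where $\Sigma=\prod_i\Sigma_i$. We write $(x\mid\sigma)$ for the profile $\sigma$ with $\sigma_i$ replaced by $x\in\Sigma_i$, and
$$
V_i(\sigma)=\sup_{x\in\Sigma_i}U_i(x\mid\sigma).
$$
A profile $\kappa$ is a best response to $\tau$ if $U_i(\kappa_i\mid\tau)=V_i(\tau)$ for all $i$. A Nash equilibrium is a best response to itself.

\begin{definition}[\textbf{compact game}]
The game is \emph{compact} if
\begin{itemize}
\item[{\rm [1]}] each $\Sigma_i$ is a compact and convex subset of a Hausdorff locally convex space $E_i$, where convex combinations of strategies are the usual mixtures, and
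\item[{\rm [2]}] each $U_i$ is bounded and multi-linear, that is, affine in each $\sigma_j$.
\end{itemize}
\end{definition}

Throughout, $M>0$ is a bound on all $|U_i|$. Every seminorm on $E_i$ that we mention is understood to be continuous.

\head{PERFECT EQUILIBRIUM}
The carrier $\C_i(\sigma_i)$ consists of the sets in $\F_i$ that have positive probability under $\sigma_i$. For $\mu\in\Sigma$, put
$$
T_i(\mu)=\{\tau_i\in\Sigma_i\mid \C_i(\mu_i)\subseteq\C_i(\tau_i)\}
\quad\hbox{and}\quad
T(\mu)=\prod_{i\in N}T_i(\mu).
$$
The set $T_i(\mu)$ is convex. It contains $(1-\veps)x+\veps\mu_i$ for all $x\in\Sigma_i$ and $\veps\in(0,1]$. We use the definition of FKVZ in the equivalent form given by item [2] of their Theorem 5.

\begin{definition}[\textbf{perfect equilibrium}]\label{def:perfect}
A profile $\sigma$ is \emph{perfect} if, for each $\mu\in\Sigma$, each open neighborhood of $\sigma$ contains both a profile $\tau\in T(\mu)$ and a best response to $\tau$. A \emph{perfect equilibrium} is a Nash equilibrium that is perfect.
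\end{definition}

\head{CONDITIONS ON PAYOFFS}
A strategy $x\in\Sigma_i$ \emph{secures} $a\in\re$ at $\sigma$ if $U_i(x\mid\tau)\ge a$ for all $\tau$ in some neighborhood of $\sigma$. Let $s_i(\sigma)$ be the supremum of the amounts that player $i$ can secure at $\sigma$. A vector $v\in\re^n$ is a \emph{limit payoff} at $\sigma$ if $(\sigma,v)$ lies in the closure of the graph of $U=(U_1,\ldots,U_n)$. Vectors are compared coordinatewise.

\begin{itemize}
\item[{[OU]}] \emph{Own upper semicontinuity.} Each map $x\mapsto U_i(x\mid\sigma)$ is upper semicontinuous.
\item[{[PS]}] \emph{Payoff security.} For all $i$, $\sigma$ and $\veps>0$, some $x\in\Sigma_i$ secures $U_i(\sigma)-\veps$ at $\sigma$.
\item[{[LS]}] \emph{Local payoff security.} For all $i$, $\sigma$ and $\veps>0$, every neighborhood of $\sigma_i$ contains such an $x$.
\item[{[RU]}] \emph{Reciprocal upper semicontinuity.} If $v$ is a limit payoff at $\sigma$ and $v\ge U(\sigma)$, then $v=U(\sigma)$.
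\item[{[BS]}] \emph{Better-reply security.} If $v$ is a limit payoff at $\sigma$ and $v\ge s(\sigma)$, then $\sigma$ is a Nash equilibrium.
\end{itemize}

Conditions [PS], [RU] and [BS] are those of \citet{Reny}. Condition [LS] is in the spirit of the weak lower semicontinuity of \citet{DM}. Condition [RU] holds whenever $\sum_iU_i$ is upper semicontinuous. Applying [PS] at the profiles $(x\mid\sigma)$ gives $s_i=V_i$. Hence, as Reny observed, [PS] and [RU] together imply [BS].

\section{Existence}\label{sec:existence}

This section presents the two main results.

\begin{theorem}[\textbf{Any number of players}]\label{thm:n}
Let $\Gamma$ be a compact game that satisfies {\rm [LS]}, {\rm [RU]} and {\rm [OU]}. Then $\Gamma$ has a non-empty and compact set of perfect equilibria.
\end{theorem}

Continuous payoffs on a compact set are bounded and satisfy all three conditions, with $x=\sigma_i$ in [LS]. So Theorem 9 of FKVZ is a special case.
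\vskip6pt

\noindent Outline of the proof. \quad
FKVZ take limits of equilibria of perturbed games. As \citet{CNa} points out, perturbed games need not inherit security properties. We therefore choose the perturbed profile $\tau$ and its best response $\kappa$ separately.

Step A restricts $\tau_i$ to mixtures over a finite set $D_i$, while $\kappa_i$ is unrestricted. The set $D_i$ approximates all responses to mixtures over smaller finite sets $F_j\subseteq D_j$. Player $i$ pays a penalty for the distance from $\tau_i$ to $\kappa_i$, and receives a small bonus for using $F_i$. Step B shows that, for suitable large sets $F_i$, almost all weight goes to $F_i$. Step C concludes that $\tau$ is an approximate equilibrium that is close to $\kappa$. The details are in Appendix B.

\begin{theorem}[\textbf{Two players}]\label{thm:two}
Let $\Gamma$ be a compact game with two players. Suppose that
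\begin{itemize}
\item[{\rm [1]}] $\Gamma$ satisfies {\rm [LS]} and {\rm [RU]}, or
\item[{\rm [2]}] $\Gamma$ satisfies {\rm [BS]} and {\rm [OU]}.
\end{itemize}
Then $\Gamma$ has a non-empty and compact set of perfect equilibria.
\end{theorem}

\noindent Outline of the proof. \quad
Each player faces an adversary who can, at a cost, move the strategy of the opponent. At a saddle point of this auxiliary game, the player's strategy is an exact best response to the adversary's choice. It also performs well against the strategy that the opponent actually uses. Under [2], this leads to the result by a limit argument.

Under [1], the prescribed mistakes may destroy the existence of a maximizer. We restore it by adding infinitely many further mistakes, chosen by adversaries with increasingly high costs. This is modeled on the variational principle of \citet{BP}, of which \citet{Georgiev} gives a parametric version. The details are in Appendices C and D.

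\section{Illustrative examples}\label{sec:examples}

In this section each $A_i$ is a compact metric space, and $\Sigma_i$ is the set of Borel probability measures on $A_i$ with the weak topology. Each $U_i$ is the expectation of a bounded Borel function $u_i$ on $A=\prod_iA_i$. Such a game is compact. It satisfies [RU] if $\sum_iu_i$ is upper semicontinuous. By Fatou's lemma, it satisfies [OU] if each $u_i$ is upper semicontinuous in $a_i$.

\subsection{Two classes of discontinuous games}

The following test for [LS] is a variant of the tests for [PS] in \citet{MP} and \citet{AL}.

\begin{lemma}\label{lem:test}
Suppose there are continuous maps $\phi^k\colon A_i\to A_i$ that converge pointwise to the identity, and uniformly bounded, lower semicontinuous functions $h^k\colon A\to\re$, such that for all $a\in A$
$$
h^k(a)\le u_i(\phi^k(a_i),a_{-i})
\quad\hbox{and}\quad
\liminf_{k\to\infty}h^k(a)\ge u_i(a).
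$$
Then {\rm [LS]} holds for player $i$.
\end{lemma}

\noindent Proof. \quad
Let $x^k$ be the image of $\sigma_i$ under $\phi^k$. Then $x^k\to\sigma_i$, and $U_i(x^k\mid\tau)\ge\int h^k\,d(\sigma_i\times\tau_{-i})$. The integral is lower semicontinuous in $\tau$. By Fatou's lemma, its value at $\tau=\sigma$ exceeds $U_i(\sigma)-\veps$ for large $k$.
\hfill\qed

\begin{example} Price competition with capacity constraints. \rm
Two firms with capacities $c_1,c_2>0$ choose prices in $[0,1]$. Demand $D\ge0$ is continuous. Define
$$
L_i(p)=p\min\{c_i,D(p)\}
\quad\hbox{and}\quad
H_i(p)=p\min\{c_i,\max\{D(p)-c_j,0\}\}.
$$
Firm $i$ earns $L_i(a_i)$ if $a_i<a_j$, and $H_i(a_i)$ if $a_i>a_j$. At a common price $p$, the revenue $p\min\{c_1+c_2,D(p)\}$ is shared in proportion to capacity. The share of firm $i$ lies between $H_i(p)$ and $L_i(p)$, and $u_1+u_2$ is continuous.

Take $\phi^k(p)=(1-\frac1k)p$. Let $h^k(a)$ equal $L_i(\phi^k(a_i))$ if $\phi^k(a_i)<a_j$, and $H_i(\phi^k(a_i))$ otherwise. Lemma \ref{lem:test} gives [LS]. So a perfect equilibrium exists by Theorem \ref{thm:two}, although [OU] typically fails.
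\hfill$\triangleleft$
\end{example}

\begin{example} Demand games. \rm
Each of $n$ players claims a share $a_i\in[0,1]$. Player $i$ receives $w_i(a)$ if $\sum_ja_j\le1$, and zero otherwise. Here $w_i\ge0$ is continuous and vanishes when $a_i=0$. Each $u_i$ is upper semicontinuous, so [OU] and [RU] hold. With $\phi^k$ as above, let $h^k(a)$ equal $w_i(\phi^k(a_i),a_{-i})$ if $\phi^k(a_i)+\sum_{j\ne i}a_j<1$, and zero otherwise. By Lemma \ref{lem:test} and Theorem \ref{thm:n}, a perfect equilibrium exists.
\hfill$\triangleleft$
\end{example}

\subsection{Games without perfect equilibrium}

The first example shows that, in Theorem \ref{thm:two}, one can neither replace [LS] by [PS] in [1], nor omit [OU] in [2].

\begin{example}\label{ex:two} Reny's conditions are not sufficient. \rm
Let $A_1=[0,1]$, $A_2=\{L,R\}$, and $u_2=-u_1$. Let $u_1(x,R)=x$ for $x<1$, and let $u_1=0$ at all other profiles. The payoff of player 1 is continuous in $\sigma_2$. Player 2 secures his highest possible payoff by playing $L$. So [PS] and [RU] hold. But player 1 has no best response once $R$ has positive probability. Hence no profile is perfect.
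\hfill$\triangleleft$
\end{example}

The next two examples show that Theorem \ref{thm:two} needs two players. They extend to every $n\ge3$ by adding players with one action and payoff zero.

\begin{example}\label{ex:contest} With three players, {\rm [LS]} and {\rm [RU]} are not sufficient. \rm
Let $A_i=[0,1]$. Unless $a=(0,0,0)$, players 2 and 3 jointly pay one unit to player 1. Write $z(a)=0$ if $a=(0,0,0)$, and $z(a)=1$ otherwise. The share of player 2 is $b(a)=a_3/(a_2+a_3)$, with $b(a)=\frac12$ if $a_2=a_3=0$. The payoffs are
$$
u_1=z-a_1,\qquad u_2=-z\cdot b,\qquad u_3=-z\cdot(1-b).
$$
Their sum is continuous, so [RU] holds. Since $u_1$ is lower semicontinuous, [LS] holds for player 1. For player 2, take $\phi^k(a_2)=\max\{a_2,\frac1k\}$ and $h^k(a)=-a_3/(\phi^k(a_2)+a_3)$ in Lemma \ref{lem:test}. Player 3 is symmetric.

Suppose that $\tau_2$ and $\tau_3$ both have an atom at $0$. Then action $a_1>0$ gives player 1 the payoff $1-a_1$, while action $0$ gives $1-\tau_2(\{0\})\tau_3(\{0\})<1$. So player 1 has no best response, and no profile is perfect.

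In contrast, the Nash equilibrium $(0,1,1)$ remains a best response when uniform trembles are mixed into it. It is therefore perfect in the sense of \citet{SS}.
\hfill$\triangleleft$
\end{example}

In the last example best responses always exist, but they cannot all be close to the equilibrium at the same time.

\begin{example}\label{ex:hilbert} With three players, {\rm [BS]} and {\rm [OU]} are not sufficient. \rm
Let $B$ be the closed unit ball of $\ell_2$. \citet{BS} prove that the unit ball of every infinite-dimensional normed space has a Lipschitz self-map without approximate fixed points. So there are $g\colon B\to B$ and $L,c>0$ with
$$
\|g(x)-g(y)\|\le L\|x-y\|
\quad\hbox{and}\quad
\|g(x)-x\|\ge c
\qquad\hbox{for all }x,y\in B.
$$
Fix $0<\gamma<c^2/(1+L^2)$, and define
$$
w_1(x,y)=-\|x-g(y)\|^2,\qquad w_2(x,y)=-\|y-x\|^2,\qquad w_3=-w_1-w_2-\gamma.
$$
Give $B$ the weak topology. It is then compact and metrizable, with the same Borel sets as under the norm. Let $A_1=A_2=B\cup\{\mathrm{out}\}$ and $A_3=\{\mathrm{in},\mathrm{out}\}$, where ``out'' is an isolated point. Write $e_i=0$ if $a_i=\mathrm{out}$, and $e_i=1$ otherwise. With indices modulo 3, the payoffs are
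$$
u_i(a)=e_i(e_{i+1}-e_{i-1})+e_1e_2e_3\cdot w_i(a_1,a_2),
$$
where the last term is zero if some player is out. The norm is weakly lower semicontinuous, so [OU] holds. The sum of the payoffs is $-\gamma e_1e_2e_3$, which is continuous.
\vskip6pt

{\bf Claim 1.} \quad {\it The game satisfies {\rm [BS]}, and its only Nash equilibrium has all players out.}
\vskip6pt

Proof of Claim 1. \quad
If two players are out, the third gets zero whatever he does. So the stated profile is an equilibrium. Take any other profile $\sigma$, and a limit payoff $v$ at $\sigma$. It suffices to find a player $i$ with $s_i(\sigma)>v_i$. Indeed, the case $v=U(\sigma)$ then shows that $\sigma$ is not an equilibrium.

Let $t_i$ be the probability that $e_i=1$. It depends continuously on the profile. Every player secures zero by staying out. If $t_1t_2t_3>0$, then $\sum_iv_i=-\gamma t_1t_2t_3<0$, so that $v_i<0$ for some $i$.

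If $t_1t_2t_3=0$, then $v_j=t_j(t_{j+1}-t_{j-1})$ for all $j$, and there is an $i$ with $t_i=0<t_{i+1}$. When $t_{i-1}>0$, we have $v_{i-1}=-t_{i-1}t_{i+1}<0$. When $t_{i-1}=0$, any action other than ``out'' shows that $s_i(\sigma)\ge t_{i+1}>0=v_i$.
\hfill\qed
\vskip6pt

{\bf Claim 2.} \quad {\it This equilibrium is not perfect.}
\vskip6pt

Proof of Claim 2. \quad
Suppose that it is. Then there is a profile $\tau$ with $t_1,t_2,t_3>0$ against which ``out'' is optimal for every player. Let $X$ and $Y$ be independent, with the laws of $\tau_1$ and $\tau_2$ conditional on $B$. Put
$$
b_1=\max_{x\in B}\ex\, w_1(x,Y),\qquad b_2=\max_{y\in B}\ex\, w_2(X,y),\qquad b_3=\ex\, w_3(X,Y).
$$
Optimality of ``out'' means that $t_{i+1}-t_{i-1}+t_{i+1}t_{i-1}b_i\le0$. Equivalently, $b_i\le1/t_{i+1}-1/t_{i-1}$. Summing over $i$ gives $b_1+b_2+b_3\le0$.

The two maxima are attained at $\ex g(Y)$ and at $m=\ex X$. Hence $b_1+b_2+b_3=R_1+R_2-\gamma$, where $R_1=\ex\|X-\ex g(Y)\|^2$ and $R_2=\ex\|Y-m\|^2$. Further,
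$$
c\le\|m-g(m)\|\le\|m-\ex g(Y)\|+\ex\|g(Y)-g(m)\|\le\sqrt{R_1}+L\sqrt{R_2}.
$$
By the Cauchy--Schwarz inequality, $R_1+R_2\ge c^2/(1+L^2)>\gamma$. This is a contradiction.
\hfill$\triangleleft$
\end{example}

\section{Relations to earlier notions of perfection}\label{sec:relations}

This section answers the two questions of FKVZ.

Consider first compact metric action spaces, continuous payoffs, and countably additive strategies. An equilibrium is \emph{weak perfect} \citep{SS} if each of its neighborhoods contains a profile with full support and a best response to that profile. FKVZ show that perfect equilibria are weak perfect.

Consider next payoffs that are uniform limits of linear combinations of indicators of rectangles. Let all charges be available, with the topology of setwise convergence. An equilibrium is \emph{M-perfect} \citep{Marinacci} if each of its neighborhoods contains an equilibrium of a game with strategy sets $\{(1-\veps_i)x+\veps_i\tau_i\mid x\in\Sigma_i\}$. Here the $\veps_i>0$ can be taken arbitrarily small, and $\tau_i$ is positive on every non-empty set in $\F_i$. FKVZ show that M-perfect equilibria are perfect.

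\begin{theorem}\label{thm:relations}
Neither implication can be reversed.
\begin{itemize}
\item[{\rm [1]}] There is a two-player zero-sum game with countable compact action spaces and continuous payoffs that has a weak perfect equilibrium which is not perfect.
\item[{\rm [2]}] There is a two-player game with countable action sets and finitely additive strategies that has a perfect equilibrium which is not M-perfect.
\end{itemize}
\end{theorem}

\noindent{\bf Proof of [1]:}
Let $A_1=\mathbb{Z}\cup\{\infty\}$ and $A_2=\na\cup\{\infty\}$ be the one-point compactifications, where $\na=\{1,2,\ldots\}$. Let $u_1(0,\cdot)=u_1(\infty,\cdot)=0$, and for all other $k$ let
$$
u_1(k,m)=\frac1k\left(\id_{\{m=|k|\}}-2^{-|k|}\right).
$$
This function is continuous. Let $u_2=-u_1$. Take $\sigma_2(m)=2^{-m}$ for $m\in\na$, and any $\sigma_1$ with $\sigma_1(k)=\sigma_1(-k)>0$ for all $k\in\mathbb{Z}$. Against $\sigma$, every action of either player yields zero. So $\sigma$ is an equilibrium with full support, and hence weak perfect.

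If $\tau_2(\infty)>0$, then $\tau_2(k)\ne2^{-k}$ for some $k\in\na$. Thus $k$ or $-k$ yields a positive payoff, and no best response to $\tau_2$ uses the isolated action $0$. Since $\sigma_1(0)>0$, the profile $\sigma$ is not perfect.
\vskip6pt

\noindent{\bf Proof of [2]:}
We adapt the idea by which \citet{SS} separate weak from strong perfection. Let $A_1=\{0\}\cup\na$ and $A_2=\na$, with all subsets measurable. Define
$$
u_2(\cdot,m)=-\frac1m,\qquad u_1(0,m)=\frac1m,\qquad u_1(k,m)=\frac{4\cdot\id_{\{k=m\}}-1}{k}\quad\hbox{for }k\in\na.
$$
Truncation shows that these payoffs are uniform limits of the required kind. Let $\xi$ be the $\{0,1\}$-valued charge of a free ultrafilter on $\na$. Then $\xi$ is dominant for player 2. Against it, player 1 gets at most zero, and he gets zero from $\xi$. So $(\xi,\xi)$ is an equilibrium.

Every open neighborhood of $\xi$ contains the Dirac measure $\delta(m)$ for some $m\in\na$. Against $\delta(m)$, action $m$ yields $3/m$, and all other actions yield at most $1/m$. So, for any $\mu$ and small $\eta>0$, the profile $(\delta(m),\xi)$ is a best response to $(1-\eta)(\xi,\delta(m))+\eta\mu$. Hence $(\xi,\xi)$ is perfect.

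Now let $\sigma$ be an equilibrium of a perturbed game with $\veps_1,\veps_2\le\frac14$. The freely chosen part of $\sigma_2$ vanishes on singletons. So $0<\sigma_2(k)\le\frac14$ for all $k$. Action $0$ then yields a positive payoff, and all other actions yield at most zero. Therefore $\sigma_1(0)\ge\frac34$, and $(\xi,\xi)$ is not M-perfect.
\hfill\qed

\section{Summary and conclusion}\label{sec:conclusion}

The table records whether every compact game with the listed properties has a perfect equilibrium.
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Properties & Two players & Three or more players \\ \hline
{[LS], [RU], [OU]} & yes (Thm \ref{thm:n}) & yes (Thm \ref{thm:n}) \\
{[LS], [RU]} & yes (Thm \ref{thm:two}) & no (Example \ref{ex:contest}) \\
{[BS], [OU]} & yes (Thm \ref{thm:two}) & no (Example \ref{ex:hilbert}) \\
{[PS], [RU]} & no (Example \ref{ex:two}) & no (Example \ref{ex:contest}) \\ \hline
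\end{tabular}
\end{center}
One intermediate case is not settled here. Conditions [PS], [RU] and [OU] suffice for two players by Theorem \ref{thm:two}. We do not know whether they suffice for three or more.

\clearpage
\begin{center}{\bf\Large Supplemental Appendix}\end{center}

\section*{\large Appendix A. \quad Common tools}

We use two classical theorems. The first is Corollary 17.55 in \citet{AB}. The second is a special case of the minimax theorem of \citet{Fan}.

\begin{theorem}[Kakutani--Fan--Glicksberg]\label{thm:KFG}
A correspondence from a non-empty, compact and convex subset of a Hausdorff locally convex space into itself has a fixed point, provided that it has a closed graph and non-empty convex values.
\end{theorem}

\begin{theorem}[Fan]\label{thm:fan}
Let $X$ be a non-empty convex set, and $Z$ a non-empty, compact and convex subset of a Hausdorff topological vector space. Let $h\colon X\times Z\to\re$ be concave in $x$, and convex and lower semicontinuous in $z$. Then $\sup_x\min_zh(x,z)=\min_z\sup_xh(x,z)$.
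\end{theorem}

Call a bounded function $G$ on a compact space \emph{regular} if $x_\alpha\to x$ and $G(x_\alpha)\to\sup G$ imply that $G(x)=\sup G$. Bounded upper semicontinuous functions are regular.

\begin{lemma}\label{lem:argmax}
Let $X$ be non-empty, compact and convex, and let $\Theta$ be a topological space. Let $G\colon X\times\Theta\to\re$ be such that each $G(\cdot,\theta)$ is concave and regular, and the functions $G(x,\cdot)$ are equicontinuous. Then $\theta\mapsto\arg\max_xG(x,\theta)$ has non-empty convex values and a closed graph.
\end{lemma}

\noindent Proof. \quad
A maximizing sequence has a convergent subnet, whose limit is a maximizer by regularity. The values are convex by concavity. Suppose that $(x_\alpha,\theta_\alpha)\to(x,\theta)$, where $x_\alpha$ maximizes $G(\cdot,\theta_\alpha)$. By equicontinuity, $G(\cdot,\theta_\alpha)\to G(\cdot,\theta)$ uniformly. So $G(x_\alpha,\theta)\to\sup G(\cdot,\theta)$, and $x$ maximizes $G(\cdot,\theta)$ by regularity.
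\hfill\qed
\vskip6pt

Each of the three existence proofs ends with the next lemma.

\begin{lemma}\label{lem:limit}
Let $\Gamma$ be a compact game that satisfies {\rm [BS]}. Suppose that for all $\mu\in\Sigma$, all seminorms $p_1,\ldots,p_n$ and all $\delta>0$, there are $\tau\in T(\mu)$ and $\kappa,\rho\in\Sigma$ such that
\begin{itemize}
\item[{\rm [1]}] $\kappa$ is a best response to $\tau$,
\item[{\rm [2]}] $p_i(\kappa_i-\tau_i)\le\delta$ and $p_i(\rho_i-\tau_i)\le\delta$ for all $i$, and
\item[{\rm [3]}] $V_i(\tau)\le U_i(\rho)+\delta$ for all $i$.
\end{itemize}
Then $\Gamma$ has a non-empty and compact set of perfect equilibria.
\end{lemma}

\noindent Proof. \quad
Write $(\mu,p,\delta)\le(\mu',p',\delta')$ if $T(\mu')\subseteq T(\mu)$, $p_i\le p_i'$ for all $i$, and $\delta'\le\delta$. This directs the set of triples, because $T(\frac12\mu+\frac12\mu')=T(\mu)\cap T(\mu')$. Choose $\tau$, $\kappa$ and $\rho$ for each triple. Pass to a subnet along which $\tau\to\sigma$ and $U(\rho)\to v$.

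By [2], also $\kappa\to\sigma$ and $\rho\to\sigma$. For each $\mu$, eventually $\tau\in T(\mu)$. So $\sigma$ is perfect by [1]. If player $i$ can secure $a$ at $\sigma$, then eventually $V_i(\tau)\ge a$, and [3] gives $v_i\ge a$. Thus $v$ is a limit payoff at $\sigma$ with $v\ge s(\sigma)$. By [BS], $\sigma$ is a Nash equilibrium.

The last argument, applied to a net of Nash equilibria $\tau=\rho$, shows that the set of Nash equilibria is closed. The set of perfect profiles is closed by Definition \ref{def:perfect}. So their intersection is compact.
\hfill\qed

\section*{\large Appendix B. \quad Detailed Proof of Theorem \ref{thm:n}}

The game satisfies [BS], so we can use Lemma \ref{lem:limit}. Fix $\mu$, seminorms $p_i$, and $\delta>0$. Write $T_i=T_i(\mu)$.

\step{A}
We construct an auxiliary fixed point. Let $F=(F_i)_{i\in N}$, where each $F_i\subseteq T_i$ is finite and non-empty. Consider on $\Sigma_i$ the pseudometric
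$$
p_i(x-x')+\max_{\pi\in\prod_jF_j}\bigl|U_i(x\mid\pi)-U_i(x'\mid\pi)\bigr|.
$$
It is totally bounded, since $\Sigma_i$ is compact and $U_i$ is bounded. The set $T_i$ is dense for it, since $(1-\veps)x+\veps\mu_i$ tends to $x$ in this pseudometric as $\veps\downarrow0$. So there is a finite set $D_i$ with $F_i\subseteq D_i\subseteq T_i$ such that, for every $x\in\Sigma_i$, some $d\in D_i$ satisfies
\begin{equation}\label{eq:net}
p_i(d-x)\le\delta
\quad\hbox{and}\quad
\bigl|U_i(d\mid\pi)-U_i(x\mid\pi)\bigr|\le\delta\ \hbox{ for all }\pi\in\prod_j\conv F_j.
\end{equation}
The passage to convex hulls uses multi-linearity.

Let $\Lambda_i$ be the simplex of probability vectors on $D_i$. For $\lambda_i\in\Lambda_i$, write $\bar\lambda_i=\sum_{d\in D_i}\lambda_i(d)\,d\in T_i$. Define a correspondence from $\prod_i\Lambda_i\times\Sigma$ to itself. It assigns to $(\lambda,\kappa)$ all pairs $(\lambda',\kappa')$ such that $\kappa'$ is a best response to $\bar\lambda$, and each $\lambda_i'$ maximizes
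$$
U_i(\bar\lambda_i'\mid\bar\lambda)+\delta\cdot\lambda_i'(F_i)-p_i(\bar\lambda_i'-\kappa_i)
$$
over $\Lambda_i$. This objective is concave and continuous in $\lambda_i'$. The functions $\lambda\mapsto U_i(x\mid\bar\lambda)$ are equicontinuous, being multi-linear with coefficients bounded by $M$. By [OU], Lemma \ref{lem:argmax} therefore applies to every component of the correspondence. Theorem \ref{thm:KFG} gives a fixed point $(\lambda,\kappa)$.

Write $\tau^F=\bar\lambda$, $\kappa^F=\kappa$, and $m_i^F=\lambda_i(F_i)$. Then $\tau^F\in T(\mu)$, the profile $\kappa^F$ is a best response to $\tau^F$, and for all $d\in D_i$
\begin{equation}\label{eq:fix}
U_i(\tau^F)+\delta m_i^F-p_i(\tau_i^F-\kappa_i^F)\ \ge\ U_i(d\mid\tau^F)+\delta\cdot\id_{F_i}(d)-p_i(d-\kappa_i^F).
\end{equation}

\step{B}
We show that all $m_i^F$ can be made close to one. Direct the tuples $F$ by inclusion. Pass to a subnet along which $\tau^F\to\sigma$, $U(\tau^F)\to v$, and $m_i^F\to m_i$ for each $i$.

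Fix $i$ and $\veps>0$. By [LS], some $x$ with $p_i(x-\sigma_i)<\veps$ secures $U_i(\sigma)-\veps$ at $\sigma$. Mixing a small amount of $\mu_i$ into $x$ gives a strategy $d\in T_i$ with $p_i(d-\sigma_i)<\veps$ that secures $U_i(\sigma)-2\veps$ at $\sigma$. Eventually $d\in F_i$. Then \eqref{eq:fix} and the triangle inequality give
$$
U_i(\tau^F)\ \ge\ U_i(d\mid\tau^F)+\delta(1-m_i^F)-p_i(d-\tau_i^F).
$$
Taking the limit, and then letting $\veps\downarrow0$, we obtain
$$
v_i\ \ge\ U_i(\sigma)+\delta(1-m_i)\qquad\hbox{for all }i.
$$
In particular $v\ge U(\sigma)$. By [RU], $v=U(\sigma)$. Hence $m_i=1$ for all $i$.

\step{C}
By Step B there is an $F$ with $2M\sum_j(1-m_j^F)\le\delta$. Fix this $F$, and drop the superscript. For each $j$, move the weight that $\lambda_j$ places outside $F_j$ to some element of $F_j$. This gives a profile $\pi\in\prod_j\conv F_j$ with $|U_i(x\mid\tau)-U_i(x\mid\pi)|\le\delta$ for all $i$ and all $x\in\Sigma_i$.

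Take $d\in D_i$ as in \eqref{eq:net} for $x=\kappa_i$. Then $U_i(d\mid\tau)\ge U_i(\kappa_i\mid\tau)-3\delta=V_i(\tau)-3\delta$. Substituting this $d$ into \eqref{eq:fix} yields
$$
\bigl[V_i(\tau)-U_i(\tau)\bigr]+p_i(\tau_i-\kappa_i)\le5\delta.
$$
Both terms on the left are non-negative. So the conditions of Lemma \ref{lem:limit} hold with $\rho=\tau$, and with $5\delta$ in place of $\delta$.
\hfill\qed

\section*{\large Appendix C. \quad Detailed Proof of Theorem \ref{thm:two}, item [1]}

Again the game satisfies [BS]. Fix $\mu$, seminorms $p_1,p_2$, and $\delta>0$.

Steps A to D concern a fixed player $i$ with opponent $j$. Write $X=\Sigma_i$, $Y=\Sigma_j$, and $\nu=\mu_j$. Let $f(x,y)$ be the payoff of player $i$ when he plays $x$ and his opponent plays $y$, and let $V(y)=\sup_xf(x,y)$. For a seminorm $q$ on $E_j$ and $\theta\in Y$, define
$$
f_q(x,\theta)=\inf_{y\in Y}\bigl[f(x,y)+q(y-\theta)\bigr].
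$$
Then $-M\le f_q\le f$. The function $f_q$ is concave in $x$ and non-decreasing in $q$. It also satisfies $|f_q(x,\theta)-f_q(x,\theta')|\le q(\theta-\theta')$.

\step{A}
We show that $f_q(\cdot,\theta)$ is upper semicontinuous. Suppose not. Then there are a net $x_\alpha\to x$, a number $a$ with $f_q(x_\alpha,\theta)\ge a$ for all $\alpha$, and $y\in Y$ with $f(x,y)+q(y-\theta)<a$. By continuity of $q$, there are $\eta>0$ and a neighborhood $O$ of $y$ such that
$$
f(x_\alpha,y')\ \ge\ a-q(y'-\theta)\ \ge\ f(x,y)+\eta
\qquad\hbox{for all }\alpha\hbox{ and all }y'\in O.
$$
Let $\sigma$ be the profile $(x,y)$, and let $\veps>0$. By [LS] for player $j$, there are $y'\in O$ arbitrarily close to $y$ that secure $U_j(\sigma)-\veps$ at $\sigma$. So every neighborhood of $\sigma$ contains a profile $(x_\alpha,y')$ at which player $j$ gets at least $U_j(\sigma)-\veps$, and player $i$ gets at least $U_i(\sigma)+\eta$. Since payoffs are bounded, there is a limit payoff $v$ at $\sigma$ with $v_j\ge U_j(\sigma)$ and $v_i\ge U_i(\sigma)+\eta$. This contradicts [RU].

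\step{B}
Let $Z$ be as in Theorem \ref{thm:fan}. Let $t\colon Z\to Y$ be continuous and affine, and let $c\colon Z\to\re$ be continuous and convex. We show that $V$ is lower semicontinuous, and that
\begin{equation}\label{eq:minimax}
\sup_{x\in X}\ \inf_{z\in Z}\ \bigl[f(x,t(z))+c(z)\bigr]=\min_{z\in Z}\ \bigl[V(t(z))+c(z)\bigr].
\end{equation}
Let $\underline f(x,y)=\sup_O\inf_{y'\in O}f(x,y')$, where $O$ ranges over the neighborhoods of $y$. As the lower semicontinuous envelope of an affine function, $\underline f(x,\cdot)$ is convex and lower semicontinuous. As a limit inferior of affine functions, $\underline f(\cdot,y)$ is concave. By [PS], $\sup_x\underline f(x,y)=V(y)$. So $V$ is lower semicontinuous.

Theorem \ref{thm:fan} now gives \eqref{eq:minimax} with $\underline f$ in place of $f$. Since $\underline f(x,y)\le f(x,y)\le V(y)$, it also holds for $f$.

\step{C}
We construct a regular objective for player $i$. Let $R=\max_{y,y'\in Y}p_j(y-y')$. Choose $\veps\in(0,1)$ and $K>0$ with
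\begin{equation}\label{eq:constants}
2\veps M\le\delta\quad\hbox{and}\quad 2M/K+\veps R\le\delta.
\end{equation}
Put $\eta_\ell=\veps2^{-\ell-1}$ for $\ell\ge1$, and $r_k=\veps-\sum_{\ell=1}^k\eta_\ell$ for $k\ge0$. Then $r_k\downarrow\veps/2$. Put $q_0=Kp_j$. We choose seminorms $q_1,q_2,\ldots$ recursively. Given $q_0,\ldots,q_k$, define
$$
G_k(x,\theta)=(1-\veps)f_{q_0}(x,\theta)+\sum_{\ell=1}^k\eta_\ell f_{q_\ell}(x,\nu)+r_kf(x,\nu),
$$
and let $g_k(\theta)=\sup_xG_k(x,\theta)$. For a seminorm $q$, let $g_k^q(\theta)$ be the same supremum with $r_kf(x,\nu)$ replaced by $r_kf_q(x,\nu)$. Then $g_k^q\le g_k\le M$, and $g_k^q$ is non-decreasing in $q$.
\vskip6pt

{\bf Claim.} \quad {\it Along the directed set of seminorms, $g_k^q\to g_k$ uniformly on $Y$.}
\vskip6pt

Proof of Claim. \quad
Fix $\theta$. By \eqref{eq:minimax}, $g_k^q(\theta)$ is the minimum over $(y_0,\ldots,y_k,y)\in Y^{k+2}$ of
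\begin{multline*}
V\Bigl((1-\veps)y_0+\sum_{\ell=1}^k\eta_\ell y_\ell+r_ky\Bigr)\\
+(1-\veps)q_0(y_0-\theta)+\sum_{\ell=1}^k\eta_\ell q_\ell(y_\ell-\nu)+r_kq(y-\nu).
\end{multline*}
Likewise, $g_k(\theta)$ is the minimum of this expression subject to $y=\nu$. Choose a minimizer for each $q$. Its last coordinate $y^q$ satisfies $r_kq(y^q-\nu)\le2M$. As $q$ eventually exceeds any multiple of any given seminorm, $y^q\to\nu$. Pass to a subnet along which the other coordinates converge as well. Since $V$ is lower semicontinuous and the last term is non-negative, we get $\lim_qg_k^q(\theta)\ge g_k(\theta)$.

So $g_k^q$ increases pointwise to $g_k$. All these functions are continuous, since their values at $\theta$ and $\theta'$ differ by at most $q_0(\theta-\theta')$. By Dini's theorem the convergence is uniform. This proves the Claim.
\vskip6pt

Choose $q_{k+1}$ such that $g_k^{q_{k+1}}\ge g_k-2^{-k}\eta_{k+1}$ on $Y$. This completes the recursion. Since $f\ge f_{q_{k+1}}$, we have $g_{k+1}\ge g_k^{q_{k+1}}$. Further,
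$$
G_k(x,\theta)-G_{k+1}(x,\theta)=\eta_{k+1}\bigl[f(x,\nu)-f_{q_{k+1}}(x,\nu)\bigr]\in[0,2M\eta_{k+1}].
$$
So $G_k$ decreases uniformly to
\begin{equation}\label{eq:G}
G(x,\theta)=(1-\veps)f_{q_0}(x,\theta)+\sum_{\ell=1}^\infty\eta_\ell f_{q_\ell}(x,\nu)+\frac\veps2f(x,\nu).
\end{equation}
Its supremum $g(\theta)=\sup_xG(x,\theta)$ satisfies
$$
g\ \ge\ g_k-\sum_{\ell\ge k}2^{-\ell}\eta_{\ell+1}\ \ge\ g_k-2^{1-k}\eta_{k+1}.
$$
Using $G_k\le g_k$ and $G_{k+1}\ge G$, we obtain for all $x$, $\theta$ and $k$
\begin{equation}\label{eq:gap}
f(x,\nu)-f_{q_{k+1}}(x,\nu)\ \le\ 2^{1-k}+\frac{g(\theta)-G(x,\theta)}{\eta_{k+1}}.
\end{equation}

We can now show that $G(\cdot,\theta)$ is regular. Suppose that $x_\alpha\to x$ and $G(x_\alpha,\theta)\to g(\theta)$. By \eqref{eq:gap} and Step A, for every $k$,
$$
\limsup_\alpha f(x_\alpha,\nu)\ \le\ f_{q_{k+1}}(x,\nu)+2^{1-k}\ \le\ f(x,\nu)+2^{1-k}.
$$
Hence $\limsup_\alpha f(x_\alpha,\nu)\le f(x,\nu)$. The remaining part of \eqref{eq:G} is a uniformly convergent sum of upper semicontinuous functions of $x$. Therefore $G(x,\theta)\ge g(\theta)$, as required.

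\step{D}
Let $x$ maximize $G(\cdot,\theta)$. We show that $x$ is a best response to some $\tau_j\in T_j(\mu)$ with
\begin{equation}\label{eq:witness}
p_j(\tau_j-\theta)\le\delta\quad\hbox{and}\quad V(\tau_j)\le f(x,\theta)+\delta.
\end{equation}
Let $Y_\ell=\{y\in Y\mid q_\ell(y-\nu)\le2M\}$. The infimum that defines $f_{q_\ell}(\cdot,\nu)$ does not change when $y$ is restricted to $Y_\ell$. On the compact and convex set $Z=Y\times\prod_{\ell\ge1}Y_\ell$, with elements $z=(y_0,y_1,\ldots)$, define
\begin{align*}
t(z)&=(1-\veps)y_0+\sum_{\ell=1}^\infty\eta_\ell y_\ell+\frac\veps2\nu,\\
c(z)&=(1-\veps)q_0(y_0-\theta)+\sum_{\ell=1}^\infty\eta_\ell q_\ell(y_\ell-\nu).
\end{align*}
Since $Y$ is compact and convex, $t(z)$ is a well-defined element of $Y$. Both series converge uniformly in $z$. So $t$ is continuous and affine, and $c$ is continuous and convex.

Each tail $\sum_{\ell>k}\eta_\ell y_\ell$ equals $\sum_{\ell>k}\eta_\ell$ times an element of $Y$. So a bounded affine function on $Y$ can be evaluated at $t(z)$ term by term. It follows that $G(x',\theta)=\inf_z[f(x',t(z))+c(z)]$ for every $x'\in X$. By \eqref{eq:minimax}, there is a $z\in Z$ such that $\tau_j=t(z)$ satisfies
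$$
V(\tau_j)+c(z)=g(\theta)=G(x,\theta)\le f(x,\tau_j)+c(z).
$$
So $x$ is a best response to $\tau_j$. Also $\tau_j\in T_j(\mu)$, since $\tau_j$ is a mixture that gives weight $\veps/2$ to $\nu$.

The same equation gives $c(z)\le2M$, so that $(1-\veps)p_j(y_0-\theta)\le2M/K$. Hence $p_j(\tau_j-\theta)\le2M/K+\veps R$. Finally,
$$
V(\tau_j)\le G(x,\theta)\le(1-\veps)f(x,\theta)+\veps M\le f(x,\theta)+2\veps M.
$$
Now \eqref{eq:witness} follows from \eqref{eq:constants}.

\step{E}
Carry out this construction for both players, and let $G^i$ be the objective \eqref{eq:G} of player $i$. It is concave and regular in $x$, and equicontinuous in $\theta$. By Lemma \ref{lem:argmax} and Theorem \ref{thm:KFG}, there is a profile $\kappa$ such that $\kappa_i$ maximizes $G^i(\cdot,\kappa_j)$ for both $i$.

Step D for player 1 provides $\tau_2$, and Step D for player 2 provides $\tau_1$. By \eqref{eq:witness}, the profiles $\tau$, $\kappa$ and $\rho=\kappa$ satisfy the conditions of Lemma \ref{lem:limit}.
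\hfill\qed

\section*{\large Appendix D. \quad Detailed Proof of Theorem \ref{thm:two}, item [2]}

Write $U_i(x,y)$ and $V_i(y)$, where $x$ is the strategy of player $i$ and $y$ that of his opponent $j$. Fix $\mu$, seminorms $p_1,p_2$, and $\delta\in(0,1]$. Put $q_j=\frac{2M+1}{\delta}\cdot p_j$.

\step{A}
Let $F=(F_1,F_2)$, where each $F_j\subseteq T_j(\mu)$ is finite and non-empty. For $x\in\Sigma_i$ and $\theta\in\Sigma_j$, define
$$
G^i(x,\theta)=\min_{y\in\conv F_j}\bigl[U_i(x,y)+q_j(y-\theta)\bigr].
$$
The minimum exists because an affine function on a polytope is continuous. The function $G^i$ is concave in $x$, upper semicontinuous in $x$ by [OU], and equicontinuous in $\theta$. By Lemma \ref{lem:argmax} and Theorem \ref{thm:KFG}, there is a profile $\kappa^F$ such that $\kappa_i^F$ maximizes $G^i(\cdot,\kappa_j^F)$ for both $i$.

By Theorem \ref{thm:fan}, there is $\tau_j^F\in\conv F_j$ such that, for all $y\in\conv F_j$,
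\begin{equation}\label{eq:saddle}
V_i(\tau_j^F)+q_j(\tau_j^F-\kappa_j^F)=G^i(\kappa_i^F,\kappa_j^F)\le U_i(\kappa_i^F,y)+q_j(y-\kappa_j^F).
\end{equation}
The choice $y=\tau_j^F$ shows that $\kappa^F$ is a best response to $\tau^F\in T(\mu)$.

\step{B}
Direct the pairs $F$ by inclusion, and pass to a subnet along which $\kappa^F\to\rho$. Every $y\in T_j(\mu)$ eventually belongs to $F_j$. So, by [OU], the limit superior of the left-hand side of \eqref{eq:saddle} is at most $U_i(\rho_i,y)+q_j(y-\rho_j)$. Taking $y=(1-\veps)\rho_j+\veps\mu_j$ and letting $\veps\downarrow0$, we find that it is at most $U_i(\rho)$.

Hence there is an $F$ such that, for both players,
$$
V_i(\tau_j^F)+q_j(\tau_j^F-\kappa_j^F)\le U_i(\rho)+\delta
\quad\hbox{and}\quad
p_j(\kappa_j^F-\rho_j)\le\delta.
$$
The first inequality gives $V_i(\tau_j^F)\le U_i(\rho)+\delta$. It also gives $q_j(\tau_j^F-\kappa_j^F)\le2M+1$, that is, $p_j(\tau_j^F-\kappa_j^F)\le\delta$. So $\tau^F$, $\kappa^F$ and $\rho$ satisfy the conditions of Lemma \ref{lem:limit}, with $2\delta$ in place of $\delta$.
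\hfill\qed

\end{document}
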